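\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ro}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z(U_p)}
\newcommand{\ZT}{\widetilde{\mathcal Z(U_p)}}
\newcommand{\Op}{O_p}
\newcommand{\sh}{\mathsf T}

\title{Every eigencurve of tame level one embeds generically in Colmez's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract : } Chenevier proved that for $p\leq 7$ the $p$-adic eigencurve of tame level $1$ is a blow-up of the spectral curve of $U_p$. We prove that for every prime $p$ this holds away from a discrete set of points: the Fredholm series of $U_p$ has no repeated factor. For infinitely many $p$ the exceptional set is infinite.

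\section*{Introduction}

Let $p$ be a prime, $\W$ the space of even $p$-adic characters of $\Z_p^*$, and $\kappa:\C\to\W$ the eigencurve of tame level $1$, built from Hecke algebras as in \cite{cm}. Its points are the systems of Hecke eigenvalues of finite slope on overconvergent modular forms. Forgetting all eigenvalues except that of $U_p$ gives a finite map $(\kappa,U_p^{-1}):\C\to\W\times\mathbb G_m$. Its image is the reduced zero locus $\ZZ$ of the Fredholm series
$$P=\det(1-TU_p).$$
Write $\chi$ for the inclusion $\Z_p^*\subset\Q_p^*$.\medskip

{\bf Definition:} {\it Following \cite{ch}, the special points of $\W\times\mathbb G_m$ are the $(\chi^k,\lambda^{-1})$ with $k\geq2$ an integer and $\lambda^2=p^{k-2}$.}\medskip

Blow up these points and let $\ZT$ be the strict transform of $\ZZ$. Chenevier \cite{ch} lifts the above map to a finite morphism
$$\pi:\C\longrightarrow\ZT,$$
and proves that $\pi$ is an isomorphism for $p=2,3,5,7$. His proof uses that the global Galois representations have the same image as a decomposition group at $p$, a property which he shows to fail for every $p\geq11$. We treat all primes.\medskip

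{\bf Theorem}\,:\, {\it Let $p$ be any prime. Then $P$ has no repeated irreducible factor, and $\pi$ is an isomorphism above the smooth locus of $\ZT$, hence away from a discrete set.

If $p\equiv3\bmod4$ and $\Q(\sqrt{-p})$ has class number $h>1$, then infinitely many geometric fibres of $\pi$ have at least $h$ points.}\medskip

The second assertion is elementary. It shows that a statement valid for all $p$ must allow an infinite exceptional set. The first assertion and its proof have the following consequences.\medskip

{\bf Corollary}\,:\, {\it Let $p$ be any prime.
\begin{itemize}
\item[(i)] Distinct irreducible components of $\C$, for instance distinct Hida families, have distinct images in $\W\times\mathbb G_m$.
\item[(ii)] For the eigenforms $f$ outside a discrete subset of $\C$, the eigenvalue $a_p(f)$ is simple, and $a_N(f)\in\Q_p(\kappa(f),a_p(f))$ for all $N\geq1$.
\item[(iii)] There is a constant $A$ with the following property. For every large $j$ there is $K\in[j/2,j^A]$ such that, for $K<k\leq K^2$ and $\psi$ of conductor $p^j$, the newforms in $S_k(p^j,\psi)$ have pairwise distinct coefficients $a_p$.
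\end{itemize}}\medskip

The idea is that being a multiple eigenvalue is both an analytic condition on $\C$ and a Galois invariant condition on newforms, and that these two structures are incompatible.

The first ingredient, in \S\S\ref{families}--\ref{zeros}, controls the classical points at which the two conditions differ, such as crossings of two branches of $\ZZ$. Over the boundary of $\W$, the curve $\C$ splits into infinitely many sheets. We show that they depend analytically on their index, and we use critical Eisenstein series to put coordinates on the resulting surface. The accidental coincidences of eigenvalues then lie on boundedly many hyperbolas, so they miss long intervals of weights.

The second ingredient, in \S\ref{traces}, is an argument of Borel--Dwork type (cf.\ \cite{dw}) on these intervals. It shows that the multiple part of the spectrum satisfies its own Eichler--Selberg formula, with elliptic terms only. In \S\ref{jacobi} we deduce from such a formula a modular form of weight $2$ which is both cuspidal and not cuspidal. The theorem follows in \S\ref{proofs}.

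Let us mention related work. Besides \cite{ch}, the closest result is the generic isomorphism of each component of $\C$ with a Fredholm hypersurface \cite[Cor.~7.6.2]{cm} (see also \cite{hn}). There $U_p$ is multiplied by an auxiliary Hecke operator chosen to separate eigenforms. The structure of $\C$ near the boundary is due to Buzzard--Kilford \cite{bk}, Liu--Wan--Xiao \cite{lwx} and, in the case we need, to the preprint of Diao--Yao \cite{dy}. Symmetries between sheets are used in \cite{lwx,bp} to study slopes. The idea of playing $p$-adic analyticity against Weil bounds at characters of large conductor is Hida's \cite{hi}. The link between trace formulas and Jacobi forms goes back to Cohen and Zagier (see \cite{ez}).

\section{The boundary of the eigencurve, after Diao and Yao}\label{boundary}

\subsection{Notation} Until \S\ref{proofs} we assume $p\geq11$. We embed $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$, and normalise $v(p)=1$. Let $\omega$ be the Teichm\"uller character, $\langle\cdot\rangle=\chi/\omega$ and $\gamma=\exp(p)$. Characters of $\Z_p^*$ are viewed as Galois characters through the cyclotomic character.

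We write weights as $\kappa=\chi\eta$ with $\eta$ odd, so that weight $m+1$ and nebentypus $\psi$ correspond to $\eta=\chi^m\psi$. On the disc where $\eta|_{\mu_{p-1}}=\omega^c$ we use the coordinates $u=\eta(\gamma)$ and $w=u-1$. Let $M_\eta^\dagger$ be the space of overconvergent forms of finite slope and weight $\chi\eta$, and $S^\dagger_\eta$ the subspace $a_0=0$. The quotient is a line on which $U_p=1$ and $T_\ell=1+\eta(\ell)$.

\subsection{Known results} We use the following theorems. In (C) and (AL), $m\geq1$ is an integer and $\psi$ has conductor $M=p^j$, $j\geq2$.
\begin{itemize}
\item[(H)] \cite[Thm.~1.2]{dy} For some $r>0$, the part of $\C$ above $0<v(w)<r$ is a disjoint union of finite flat covers of these annuli. On each of them $v(U_p)=\alpha v(w)$ for a rational constant $\alpha$, and these constants tend to infinity.
\item[(C)] \cite{co} The operator $\theta^m=(q\,d/dq)^m$ embeds $M^\dagger_{\chi^{-m}\psi}$ in $S^\dagger_{\chi^m\psi}$. The cokernel has the same systems of eigenvalues, with multiplicities, as $S_{m+1}(M,\psi)$.
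\item[(AL)] \cite{al} The space $S_{m+1}(M,\psi)$ has a basis of newforms $f$. The complex conjugate $\bar f$ has $a_p(\bar f)=p^m/a_p(f)$, and $a_N(\bar f)=\psi(N)^{-1}a_N(f)$ for $p\nmid N$. In particular the slopes lie in $[0,m]$. Moreover
$$a_M(f)\,\tau^{-m-1}f(-1/\tau)=\frac{g(\psi)}M\,\bar f(\tau/M),\qquad g(\psi)=\sum_{d\bmod M}\psi(d)e^{-2\pi id/M}.$$
\item[(E)] \cite{bc1} The non-ordinary points of $\C$ with reducible Galois representation are the critical Eisenstein series. At these points the reducibility locus of the Galois pseudocharacter is the reduced point.
\item[(F)] \cite[Thm.~1.1]{hn}, \cite[Cor.~1.4]{dy} An irreducible component of $\C$ of finite degree over $\W$ is ordinary.
\item[(Hi)] \cite{hi,hi2} If infinitely many weight $2$ members of a cuspidal Hida family have Hecke fields of bounded degree over $\Q(\mu_{p^\infty})$, then the family has complex multiplication.
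\end{itemize}
We also use Deligne's bound $|a_N(f)|\leq d(N)N^{m/2}$, and $\dim S_{m+1}(M,\psi)=O(mM)$.

\subsection{Functions on annuli} Fix $n_0\geq1$ such that $L=(p-1)p^{n_0-1}$ satisfies $3/L\leq r$. Let $\A$ be the annulus $0<v(w)<3/L$, and $\Ro$ the ring of bounded analytic functions on $\A$ defined over $\Q_p$. We write $G(\gamma^m\zeta)$ for the value at $u=\gamma^m\zeta$.

A root of unity $\zeta$ has {\it level} $n\geq0$ if its order is $p^{n+n_0}$. Then $v(\zeta-1)=\rho_n:=1/(Lp^n)$. A character $\psi$ has level $n$ if $\psi(\gamma)$ does. The symbol $\Op(p^n)$ denotes a quantity of valuation $\geq n-O(1)$. The minimal polynomial $\Phi_n$ of $\zeta$ satisfies, by direct calculation,
\begin{equation}\label{phi}
\Phi_n(\gamma^s\zeta)=\varpi s\,(1+\Op(p^n))\quad(|s|\leq1),\qquad v(\varpi)=n+O(1),
\end{equation}
where $\varpi$ depends only on $\zeta$.

For $G\neq0$ bounded and defined over $\Q_p$, on $\A$ or on a thinner annulus, let $v_\rho(G)$ be its Gauss valuation on the circle $v(w)=\rho$. This is a concave function of $\rho$, whose slope drops at $\rho$ by the number of zeros on the circle. Its limit $v_0(G)$ at $0$ is an integer. The function $G$ has finitely many zeros, and $v(G)=v_0(G)+\lambda v(w)$ for small $v(w)$, with $\lambda$ constant. In particular the germs of such functions as $v(w)\to0$ form a field.

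\begin{lemma}\label{cyclo} Assume $|G|\leq1$. Let $\zeta$ of level $n$ lie in the annulus, and let $s\in\Z_p$.
\begin{itemize}
\item[(i)] If $G(\gamma^s\zeta)=0$, then $G=\Phi_n(\gamma^{-s}u)H$ with $|H|\leq p$.
\item[(ii)] For $|s'|\leq1$ we have $v(G(\gamma^{s'}\zeta))\geq\min\bigl(n,v(G(\gamma^s\zeta))\bigr)-O(1)$.
\end{itemize}
\end{lemma}

\begin{pf} In (i), $G$ vanishes at all conjugates of $\gamma^s\zeta$, and $v_\rho(\Phi_n)\leq1$. In (ii), if $G(\gamma^s\zeta)=p^kQ(\zeta)$ with $Q\in\Z_p[u]$, apply (i) and \eqref{phi} to $G-p^kQ(\gamma^{-s}u)$.
\end{pf}

\begin{lemma}\label{fourier} Let $G\in\Ro$ and let $\Sigma_0\subset\Z_p$ be finite. Suppose that for infinitely many $n$ there are $m\in\Z$, $\zeta$ of level $n$, and $z=G(\gamma^m\zeta)+\Op(p^n)$ in $\Q_p(\zeta)$, such that ${\rm Tr}_{\Q_p(\zeta)/\Q_p}(\zeta^{-e}z)=0$ unless $e\in\Sigma_0+\Op(p^n)$. Then $G$ is a $\Q_p$-linear combination of the $u^\sigma$, $\sigma\in\Sigma_0$.
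\end{lemma}

\begin{pf} The traces are $\Op(p^n)$. By Fourier inversion $z=\sum h_e\zeta^e$, with $h_e\in\Q_p$ bounded and $e\in\Sigma_0+\Op(p^n)$. By Lemma~\ref{cyclo},
$$G(\gamma^mu)=\sum h_eu^e+p^nH_1+\Phi_nH_2,$$
with $H_1,H_2$ bounded independently of $n$. Let $\partial=u\,d/du$. Since $\partial\Phi_n\in p^n\Z[u]$, the function $\prod_\sigma(\partial-\sigma)G\in\Ro$ is $\Op(p^n)$ at $\gamma^m\zeta$. It is therefore zero.
\end{pf}

\section{Compatible families}\label{families}

\subsection{Towers} By (H), on the copy of $\A$ in the disc $\omega^c$, the part of $S^\dagger_\eta$ of slope $\alpha v(w)$ is the fibre of a vector bundle $S_{c,\alpha}$ with Hecke action. For $0<\alpha\leq L$, call {\it tower} the sequence of {\it sheets}
$$S_i=S_{c+2i,\,\alpha+iL}\qquad(i\geq0).$$
Every sheet of positive slope lies in a unique tower. Let $\zeta$ have level $n$ and $i-i'=mp^n$, $m\geq1$. By (C), $\theta^m$ maps the fibre of $S_{i'}$ at $\gamma^{-m}\zeta$ isomorphically to that of $S_i$ at $\gamma^m\zeta$, multiplying $T_N$ by $N^m$. So the rank is constant in a tower, and only finitely many towers are nonzero.

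We call {\it compatible} a uniformly bounded family $(G_i)_{i\geq i_0}$ in $\Ro$ such that
\begin{equation}\label{theta}
G_i(\gamma^m\zeta)=G_{i-mp^n}(\gamma^{-m}\zeta)\qquad(\zeta\text{ of level }n\geq0)
\end{equation}
whenever both sides are defined. A {\it chart} of level $n$ is a function
$$F(a,b)=G_{i_1+ap^n}(\gamma^{a-b}\zeta),$$
with $i_1$ and $\zeta$ fixed. Relation \eqref{theta} says that charts are symmetric in $a$ and $b$.

\begin{prop}\label{interp} A compatible family extends to $i\in\Z_p$, with the same bound, so that $i\mapsto G_i$ is locally analytic with values in the functions on any closed subannulus. Relation \eqref{theta} holds for $i,m\in\Z_p$, and the charts lie in $\Q_p(\zeta)\langle a,b\rangle$. The extended families form an integrally closed domain $\B$. If $G\neq0$, then $G_i=0$ for only finitely many $i\in\Z_p$.
\end{prop}

\begin{pf} Assume $|G_i|\leq1$ and $i_1\geq i_0$. For an integer $a\geq0$, $F(a,b)$ is analytic and bounded by $1$ on $v(b)\geq-1/2$. By symmetry, the Mahler coefficient of $F$ of index $(k,l)$ has valuation $\geq\max(k,l)/2$. As $v(k!\,l!)\leq\max(k,l)/5$, we get $F\in\Z_p[\zeta]\langle a,b\rangle$.

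Let $H$ be an $l$-th finite difference of $i\mapsto G_i$ with step $p^s$. A chart of level $0$ shows that $v(H)\geq sl$ on the disc $v(u-\zeta)\geq1$. Hence $sl\leq v_{\rho_0}(H)+\nu$, where $\nu$ is the number of zeros of $H$ on the circle $v(w)=\rho_0$. Since $v_\rho(H)$ is concave and nonnegative on $(0,3/L)$, we have $\nu\leq2Lv_{\rho_0}(H)$. By concavity again, $v(H)\geq\varepsilon sl$ on a given closed subannulus, where $\varepsilon>0$ depends only on the subannulus. For $s\geq1/\varepsilon$, Mahler's expansion gives analyticity on the cosets of $p^s\Z_p$. Relation \eqref{theta} extends by continuity.

A chart of level $0$ determines $G$. So $\B$ is a domain, and the last assertion holds because a nonzero element of a Tate algebra in one variable has finitely many zeros. In particular all charts of a nonzero element are nonzero. Finally let $G/H$ be integral over $\B$. For large integers $i$, the $G_i/H_i$ are analytic and uniformly bounded. Their charts are symmetric elements of the Tate algebra, which is integrally closed. So they form a compatible family.
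\end{pf}

\begin{prop}\label{eis} There are $x,y\in\B$ and units $U_i\in\Ro$ $(i\geq0)$ such that:
\begin{itemize}
\item[(i)] $x_0=0$ and $y_0=w$;
\item[(ii)] for an integer $i\geq1$, the zeros of $x_i$ are simple, and are the $\gamma^{i/p^n}\zeta$ with $\zeta$ of level $n\leq v(i)$;
\item[(iii)] $v(U_i)=iLv(w)$, and $U_i(\gamma^m\zeta)=p^mU_{i-mp^n}(\gamma^{-m}\zeta)$ for $\zeta$ of level $n$.
\end{itemize}
\end{prop}

\begin{pf} The $\omega^{\pm1}$-parts of the $p$-class group of $\Q(\mu_p)$ vanish, by the theorems of Stickelberger and Herbrand ($B_2=1/6$). By Ribet's argument \cite{ri}, no ordinary cuspidal family has residual representation $1\oplus\omega^{\pm1}$. By reflection the $\omega^2$-part vanishes too, so the Euler characteristic formula gives $\dim H^1(\Z[1/p],\mathbb F_p(\pm1))=1$.

Let $\mathcal E_0$ be the Eisenstein family on the disc $\omega$. For $i\geq1$, let $\mathcal E_i$ be the summand of $S_{1+2i,iL}$ with residual representation $\omega^i\oplus\omega^{i+1}$. Apply (C) in level $0$ with $m=i$. An eigensystem in that fibre of $\mathcal E_i$ is either $\theta^m$ of an ordinary one of residual type $1\oplus\omega$, or the conjugate of an ordinary cusp form of residual type $1\oplus\omega^{-1}$. So $\mathcal E_i$ has rank one, and is an open subset of $\C$ isomorphic to $\A$. The operators $\theta^m$ relate the fibres of the $\mathcal E_i$, $i\geq0$, as in a tower. We take for $U_i$ the eigenvalue of $U_p$ on $\mathcal E_i$.

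Let $\mathsf t_i$ be the Galois pseudocharacter of $\mathcal E_i$, twisted by $\omega^{-i}\eta(\langle\cdot\rangle)^{-1/2}$. It deforms $1+\omega$, and $(\mathsf t_i(g))_i$ is compatible for every $g$. Put $\mathsf a(g)=(\mathsf t(g)+\mathsf t(\mathsf cg))/2$, where $\mathsf c$ is a complex conjugation. On $\mathcal E_0$ we have $\mathsf a=\eta(\langle\cdot\rangle)^{-1/2}$, so we take $y=\mathsf a(g)-1$ with $\chi(g)=\gamma^{-2}$.

The reducibility ideal of the universal pseudodeformation of $1+\omega$ unramified outside $p$ is generated by the elements $\mathsf a(gg')-\mathsf a(g)\mathsf a(g')$. It is principal, because the two groups $H^1$ above have dimension one \cite[\S1.5]{bc2}. So one of these elements generates it, and we let $x$ be its image in $\B$. The zero scheme of $x_i$ is the reducibility locus of $\mathcal E_i$, and (ii) follows from (E).
\end{pf}

\section{Zeros of compatible families}\label{zeros}

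Put $\rho_*=2/L$. Let $\A'$ be the annulus $0<v(w)\leq\rho_*$, and $\partial\A'$ the circle $v(w)=\rho_*$. For $H$ analytic on $\A'$, concavity gives
\begin{equation}\label{concave}
v_0(H)\geq0\ \Longrightarrow\ v_\rho(H)\geq(\rho/\rho_*)\,v_{\rho_*}(H).
\end{equation}

\begin{prop}\label{coord} After multiplying $x$ by a power of $p$, the following holds.
\begin{itemize}
\item[(i)] For $i\in\Z_p$ near $0$, $y_i$ is an isometric automorphism of $\A'$ preserving $v(w)$. Put $X_i=x_i\circ y_i^{-1}$. For $i\neq i'$ near $0$, the zeros of $X_i-X_{i'}$ are simple, and are the $y_i(\gamma^{(i-i')/p^n}\zeta)$ with $\zeta$ of level $n\leq v(i-i')$. For a constant $\lambda$,
\begin{equation}\label{dist}
v_\rho(X_i-X_{i'})=\lambda\rho+\sum_{0\leq n\leq v(i-i')}\min(1,\rho/\rho_n).
\end{equation}
\item[(ii)] Let $G\in\B$ be bounded by $1$. There are bounded functions $g_s$ on $\A'$, with $v_0(g_s)\geq0$ and $v_{\rho_*}(g_s)\geq-O(s)$, such that $G_i=\sum_{s\geq0}g_s(y_i)x_i^s$ for $i$ near $0$.
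\end{itemize}
\end{prop}

\begin{pf} (i) By \eqref{concave}, $|y_i-w|\leq|w|^2$ on $\A'$ for $i$ near $0$. This gives the first assertion. Let $h=\partial x_i/\partial i$ at $i=0$, and let $F$ be a chart of $x$ of level $0$ with $i_1=0$. By symmetry, $h(\gamma^{-1}\zeta)=\partial_aF(0,1)=\partial_bF(1,0)$, which is nonzero by Proposition~\ref{eis}(ii). On $\partial\A'$ the nonzero function $h$ is the limit of the units $x_i/i$ ($i\geq1$), so it is a unit. Hence $X_i-X_{i'}=(i-i')h(1+\epsilon)$ on $\partial\A'$, with $|\epsilon|<1$. Let $\lambda$ be the slope of $v_\rho(h)$ at $\rho_*$. Summing over the zeros $z$ of $X_i-X_{i'}$, we get
$$v_\rho(X_i-X_{i'})=v(i-i')+v_{\rho_*}(h)-\lambda(\rho_*-\rho)-\sum_z\max(0,v(z)-\rho).$$
The points listed in the statement are zeros by \eqref{theta}. At $\rho=0$ they contribute $v(i-i')+1$ to the sum. For $i'=0$ and an integer $i\geq1$ there are no other zeros, so $v_0(x_i)$ is independent of $i$. We scale $x$ to make it $0$. By \eqref{concave} and continuity, $|x_i|\leq1$ on $\A'$ for all $i$ near $0$. For general $i,i'$, any further zero would give $v_0(X_i-X_{i'})<0$, which is absurd. This proves (i).

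(ii) For small $\varepsilon$, the map $(i,w)\mapsto(x/h(y),y)$ is an automorphism of $\{|i|\leq\varepsilon\}\times\partial\A'$, being close to the identity. This gives the expansion on $\partial\A'$ and the bound on $v_{\rho_*}(g_s)$. For positive integers $i$ near $0$, put
$$H_i=x_i^{-l}\Bigl(G_i-\sum_{s<l}g_s(y_i)x_i^s\Bigr).$$
Assume inductively that $g_0,\dots,g_{l-1}$ and the $H_i$ are analytic on $\A'$ with $v_0\geq0$. As $i\to0$, $H_i$ tends to $g_l$ on $\partial\A'$. By \eqref{concave} it converges on every closed subannulus, so $g_l$ extends to $\A'$ with $v_0(g_l)\geq0$. The $H_i$ satisfy \eqref{theta} between positive indices, because $x$ does not vanish at the points involved. Letting one index tend to $0$, we find that $H_i-g_l(y_i)$ vanishes at the zeros of $x_i$. Dividing by $x_i$ completes the induction. By \eqref{concave}, the series converges on $\A'$ for $i$ near $0$.
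\end{pf}

\begin{prop}\label{gap} Let finitely many nonzero $D\in\B$ be given. There is a constant $A$ such that, for every large $n$, some integer $K\in[n,n^A]$ has the following property. If $K\leq m\leq K^2$ and $0\leq i<mp^n$ are integers, $\zeta$ has level $n$ and $D_i(\gamma^m\zeta)=0$, then $D_i$ or $D_{i-mp^n}$ is identically zero.
\end{prop}

\begin{pf} By Galois conjugation we may fix one $\zeta$ in each level. The zeros in question are points $(a,b)$ of the charts with $0\leq i_1<p^n$, where $b<0\leq a$ are integers and $m=a-b$. Call such a zero {\it bad} if neither $D_i$ nor $D_{i-mp^n}$ is identically zero. By compactness it suffices to study the bad zeros of one $D$, with $i$ near one point of $\Z_p$. As $\B$ is stable under translation of the index, we may take this point to be $0$. We keep the labels $(a,b)$ of the zeros.\smallskip

{\it Step 1: a reduced equation.} Write $D=\sum g_s(y)x^s$, scaled so that $\min v_0(g_s)=0$, and let $e$ be the first index with $v_0(g_e)=0$. By \eqref{concave}, $v_\rho(g_s)\geq-O(s+1)\rho$. Put $x=y^lZ$ with $l$ large, and shrink the annulus. Then $D/(g_ey^{le})$ is a $y$-adically restricted power series in $Z$, over the ring of functions of $y$ bounded by $1$, and it is congruent to $Z^e$ modulo $y$. For $i$ near $0$ we have $|Z|\leq1$, by \eqref{concave}.

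By Weierstrass preparation, $D$ has the same zeros as a monic polynomial in $x$. Let $W$ be the squarefree part of this polynomial over the field of germs. After shrinking the annulus again, $G=W(x,y)$ is bounded, satisfies \eqref{theta}, and has the same zeros as $D$. A B\'ezout identity shows that $v(\partial W/\partial x)=O(1)$ at these zeros.

At a zero with $x\neq0$, some term $g_sx^s$ with $s<e$ is at least as large as $g_ex^e$. Since $v_0(g_s)\geq1$, this forces $v(x)\geq1/(2e)$ for large $n$. If $v(i)<n$, then \eqref{dist} with $i'=0$ gives $v(x)\leq\lambda\rho_n+2p^{v(i)-n}$. Hence $v(i)\geq n-O(1)$, and {\it only $O(1)$ charts of level $n$ contain zeros.}

Write $W=x^\delta W'$ with $W'(0,y)\neq0$. If $\delta=1$ then $D_0=0$, so the zeros of $x$ are not bad. Put $G'=W'(x,y)$, so that $G'_0\neq0$. By continuity at one radius and concavity, $v_\rho(G'_i)=O(1)$ uniformly for $i$ near $0$ and $\rho$ small. The slope of $v_\rho(G'_i)$ thus drops by $O(1/\rho_n)$ at $\rho_n$, whereas each zero $\gamma^m\zeta$ and its conjugates account for $1/\rho_n$. By symmetry, {\it each line $a={\rm const}$ or $b={\rm const}$ of a chart contains $O(1)$ bad zeros.}\smallskip

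{\it Step 2: zeros in one chart.} Let $F$ be a chart of $G$. Consider zeros $z_j=(a_j,b_j)$ with distinct $a_j$ and with $m\leq n^{A'}$, where $A'$ is fixed and $n\to\infty$. Put $s_j=a_j+b_j$. By Lemma~\ref{cyclo}(i) and \eqref{phi}, there are uniformly bounded functions $H_j$ with
\begin{equation}\label{first}
F(a_j,s-a_j)=\varpi\,(s_j-s)\,H_j(\gamma^{-s}\zeta)+\Op(p^{2n})\qquad(|s|\leq1).
\end{equation}
Use $F(a_j,a_k)=F(a_k,a_j)$, and then Lemma~\ref{cyclo}(ii) to pass from $s=a_j+a_k$ to $s=0$. With $h_j=H_j(\zeta)$, we get
\begin{equation}\label{second}
(b_j-a_k)h_j=(b_k-a_j)h_k+\Op(p^n).
\end{equation}

We claim that $s_j\neq s_k$ and $v(h_k)=O(\log n)$ for $j\neq k$. Let $z'=(a_k,s_j-a_k)$. The function $y(a_j,s-a_j)-y(a_k,s-a_k)$ of $s$ vanishes at $a_j+a_k$, so $y(z')=y(z_j)+\Op(p^n)$ by Lemma~\ref{cyclo}(ii). By Proposition~\ref{coord}(i), the line $a=a_k$ contains a point $z''=z'+\Op(p^n)$ with $y(z'')=y(z_j)$. By the same proposition and \eqref{phi},
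$$v\bigl(x(z'')-x(z_j)\bigr)=n+v(a_k-a_j)+v(a_k-b_j)+O(1)=n+O(\log n).$$
Here $a_k\neq b_j$ because $b_j<0\leq a_k$. Taylor's formula for $W$ gives $v(F(z''))=n+O(\log n)$. By \eqref{first}, $F$ is $\Op(p^n)$ on the whole line $a=a_k$, so $F(z')=F(z'')+\Op(p^{2n})$. Thus $(s_k-s_j)H_k(\gamma^{-s_j}\zeta)$ has valuation $O(\log n)$. With Lemma~\ref{cyclo}(ii), this proves the claim.

Given three zeros, the relations \eqref{second} now show that
\begin{equation}\label{hyp}
(b_1-a_2)(b_2-a_3)(b_3-a_1)=(b_2-a_1)(b_3-a_2)(b_1-a_3)
\end{equation}
modulo $p^{n-O(\log n)}$. Both sides are integers of size $n^{O(1)}$, so they are equal for large $n$.\smallskip

{\it Step 3: counting.} In a given chart, let $z_1$ be a bad zero with $m$ minimal. Among the bad zeros with $a\neq a_1$, if there are any, let $z_2$ have minimal $m=K_0$. In \eqref{hyp} the coefficient of $a_3b_3$ is $\Delta=s_2-s_1\neq0$. The equation can therefore be written $(\Delta a_3+c_1)(\Delta b_3+c_2)=c_3$, with integers $c_1,c_2,c_3=O(K_0^4)$. If $c_3\neq0$, its integer solutions are $O(K_0^4)$. If $c_3=0$, they lie on two lines parallel to the axes.

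By Step 1, the values $m\leq n^{A'}$ of the bad zeros of this chart lie in $[K_0,O(K_0^4)]$, with $O(1)$ exceptions. So all the bad zeros of level $n$ together meet $O(1)$ of the intervals $[n^{2^l},n^{2^{l+1}}]\subset[n,n^{A'}]$, and this bound does not depend on $A'$. For $A'$ large, one of these intervals is missed.
\end{pf}

\section{A trace formula for the multiple part of the spectrum}\label{traces}

\subsection{The multiple part} Locally on weight space, the forms in $S^\dagger_\eta$ of bounded slope make up a finite free Hecke module. Consider the saturated submodule whose generic fibre is the sum of the generalised $U_p$-eigenspaces of dimension $>1$. Let $\M(\eta)$ be the multiset of normalised eigenforms attached to the eigensystems in its fibre at $\eta$, as the bound on the slope tends to infinity. We want to show that all the $\M(\eta)$ are empty.

In this section $N=N'p^j$ with $p\nmid N'$ and $j\geq1$. Put
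$$A_N(\eta)=\sum_{f\in\M(\eta)}a_N(f).$$
This function is bounded by $1$ and analytic on each whole weight disc. Indeed, factor the Fredholm series $\det(1-T(1+psT_{N'})U_p)$, with $|s|\leq1$ an extra variable, into irreducibles \cite[\S4]{con}. Keep the factors coming from components of $\C$ on which $U_p$ is a multiple eigenvalue. The $j$-th power sum of the inverse roots of their product is analytic, and its derivative at $s=0$ is $jpA_N$. Over $\A$, we write $A_{N,\alpha}$ for the contribution of slope $\alpha v(w)$.

The functions $\nu_{N,i}=\omega(N')^i\eta(\langle N'\rangle)^{1/2}U_i^j$ satisfy $\nu_{N,i}(\gamma^m\zeta)=N^m\nu_{N,i-mp^n}(\gamma^{-m}\zeta)$.

\begin{lemma}\label{disc} For each tower there is a nonzero $D\in\B$ with the following properties.
\begin{itemize}
\item[(i)] If $i\geq0$ and $D_i(u)\neq0$, the elements of $\M$ in the fibre of $S_i$ at $u$ are exactly those whose $U_p$-eigenvalue is multiple. Their number is independent of $(i,u)$.
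\item[(ii)] For each $N$ there is $G\in\B$ such that $A_{N,\alpha+iL}=\nu_{N,i}G_i$ whenever $D_i\neq0$.
\end{itemize}
\end{lemma}

\begin{pf} The polynomials $\det(X-U_p/U_i-sT_N/\nu_{N,i}\mid S_i)$ define an element of $\B[X,s]$. It is a product of linear factors at every point. As this is a closed condition, it equals $\prod_k(X-\lambda_k-s\mu_k)$, with $\lambda_k,\mu_k$ integral over $\B$. Let $D$ be the product of all the nonzero differences $\lambda_k-\lambda_l$. Let $G$ be the sum of the $\mu_k$ for which $\lambda_k$ is repeated. Both are Galois invariant and integral, so they lie in $\B$ by Proposition~\ref{interp}. Distinct $\lambda_k$ stay distinct under any specialisation at which $D$ does not vanish. This gives (i) and (ii).
\end{pf}

\subsection{Classical traces}\label{classical} Choose $\alpha_*\geq0$ such that, in every tower, $|\alpha+iL|\leq\alpha_*$ for all $i\in\Z$ with $D_i=0$. On each of the finitely many sheets with $\alpha\leq\alpha_*$, the first assertion of Lemma~\ref{disc}(i) holds outside finitely many weights. From now on $n$ is large enough to avoid these weights.

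Let $\psi$ have level $n$ and let $m\geq1$, with $\eta=\chi^m\psi$ odd. Put $\eta'=\chi^{-m}\psi$ and $\Lambda=mLp^n$, so that slope $m$ corresponds to $\alpha=\Lambda$. Let $\cS(m,\psi)$ be the set of newforms $f\in S_{m+1}(p^{n+n_0+1},\psi)$ such that
\begin{itemize}
\item[-] either $\alpha<\Lambda-\alpha_*$ and $f\in\M(\eta)$,
\item[-] or $\alpha\geq\Lambda-\alpha_*$ and $\bar f\in\M(\eta'^{-1})$.
\end{itemize}
Put $r_N(m,\psi)=\sum_{f\in\cS(m,\psi)}a_N(f)$.

Call $m$ {\it good} if it lies in the interval $[K,K^2]$ given by Proposition~\ref{gap} for the elements $D$ above. For good $m$, (C), (AL) and Lemma~\ref{disc}(i) show that $\cS(m,\psi)$ is the set of newforms which share their $a_p$ with another newform of the same space. Hence
\begin{equation}\label{galois}
r_N(m,\psi)^\sigma=r_N(m,\psi^\sigma)\qquad(m\text{ good},\ \sigma\in{\rm Gal}(\overline\Q/\Q)).
\end{equation}

For any $m\geq1$ and $\alpha>\alpha_*$, Lemma~\ref{disc}(ii) gives $A_{N,\alpha+\Lambda}(\eta)=N^mA_{N,\alpha}(\eta')$. Therefore
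\begin{equation}\label{main}
r_N(m,\psi)=A_N(\eta)-N^mA_N(\eta')+N^mE_N(\eta'),
\end{equation}
where
\begin{equation}\label{error}
N^mE_N(\eta')=\sum_{\substack{f\in\cS(m,\psi)\\ \alpha\geq\Lambda-\alpha_*}}a_N(f)-\sum_{|\alpha-\Lambda|\leq\alpha_*}A_{N,\alpha}(\eta)+N^m\sum_{\alpha\leq\alpha_*}A_{N,\alpha}(\eta').
\end{equation}
On each disc, {\it $E_N$ is an element of $\Ro$ independent of $m$ and $n$.} This is clear for the third sum. By (AL), the first is $N^m\eta'(N')\sum a_{N'}(f')a_p(f')^{-j}$, over the $f'\in\M(\eta'^{-1})$ with $\alpha\leq\alpha_*$. The second involves the indices $i=i'+mp^n$ of each tower, for $i'$ in a fixed finite set. Fix $k\geq0$ with all $i'+k\geq0$. The family $G'_i=\nu_{N,i}G_i/\nu_{N,i+k}$ is compatible, so the term of index $i$ equals $N^m(\nu_{N,i'+k}G'_{i'})(\gamma^{-m}\zeta)$.

We set $r_N$, $A_N$ and $E_N$ equal to zero at even characters. Let $\cG$ be the ring of finite sums $\eta\mapsto\sum c_\xi\,\eta(\xi)$, where $\xi\in\Z_p^*$ and $c_\xi\in\Q_p$ are algebraic over $\Q$.

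\begin{prop}\label{dwork} The functions $A_N$ and $E_N$ belong to $\cG$.
\end{prop}

\begin{pf} Constants may depend on $N$. Put $B_N=E_N-A_N$. For $\beta\in\Z_p^*$, let
$$s_\beta(m)=\sum_{\psi\text{ of level }n}\psi(\beta)^{-1}r_N(m,\psi).$$
For $K\leq m\leq5K$ this is a rational integer by \eqref{galois}, and its absolute value is at most $e^{O(K)}$ since $n\leq K$.\smallskip

{\it Step 1: a $p$-adic estimate.} By \eqref{main}, $s_\beta(m)=\beta^mH_1(m)+(N/\beta)^mH_2(-m)$. Here each $H_k(m)$ is a sum over the discs of terms $\sum_\zeta G(\gamma^m\zeta)$, where $\zeta$ has level $n$ and $G$ is $\eta(\beta)^{-1}A_N$ or $\eta(\beta)^{-1}B_N$. The function $\sum_\zeta G(u\zeta)$ is bounded on $v(u-1)>\rho_n$ and invariant under $\mu_{p^{n+n_0-1}}$. So it is a bounded function of $u'=u^{p^{n+n_0-1}}$ on $v(u'-1)>1/(p-1)$. Thus $H_k(m)$ is a power series in $p^nm$ with uniformly bounded coefficients. Let $\sh$ be the shift $m\mapsto m+1$. Each application of $\sh-1$ to such a series gains a factor $p^n$. Hence, for $Q\in\Z_p[X]$,
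\begin{equation}\label{small}
Q(\beta)\equiv Q(N/\beta)\equiv0\bmod p^n\ \Longrightarrow\ v\bigl(Q(\sh)^ls_\beta(m)\bigr)\geq nl-O(1).
\end{equation}

{\it Step 2: a recurrence.} By the box principle there is a nonzero $Q\in\Z[X]$ satisfying these congruences, of degree $\leq7$ and with coefficients of absolute value $\leq p^{n/4}$. Take $l=\lceil CK/n\rceil$, with $C$ a large constant. For large $n$ we have $7l\leq K$. For $K\leq m\leq4K$, the integer $Q(\sh)^ls_\beta(m)$ has absolute value at most $(8p^{n/4})^le^{O(K)}$. By \eqref{small} it is zero.

Suppose $s_\beta(2K)\neq0$. Then some nonzero root $\xi$ of $Q$ occurs in this recurrent sequence. For a suitable quotient $R$ of $Q^l$ by a power of $X-\xi$, we have
$$R(\sh)s_\beta(m)=c\,\xi^m\qquad(K\leq m\leq3K),\qquad c\neq0.$$
The coefficients of $R$ are algebraic integers of $\Q(\xi)$, by Gauss's lemma. Their conjugates are bounded by $2^{7l}$ times the Mahler measure of $Q^l$, hence by $e^{O(K)}$. So $c\xi^K$ and $c\xi^{2K}$ are nonzero algebraic integers of degree $\leq7$ and logarithmic height $O(K)$. It follows that $\xi$ has bounded height, so it lies in a finite set independent of $n$ and $\beta$. It also follows that $v(c\xi^K)=O(K)$. Now \eqref{small}, for the $K$-th power of $(X-\beta)(X-N/\beta)$, gives
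$$v\bigl((\xi-\beta)(\xi-N/\beta)\bigr)\geq n-O(1).$$
As $\beta-N/\beta$ is a unit, $\beta$ equals $\xi$ or $N/\xi$ up to $\Op(p^n)$. So there is a finite set $\Sigma$ of algebraic elements of $\Z_p^*$ such that $s_\beta(2K)=0$ unless $\beta\in\Sigma+\Op(p^n)$. We may take $\Sigma$ stable under $\mu_{p-1}$.\smallskip

{\it Step 3: conclusion.} Let $m=2K$, and define $\Sigma_0$ by $\gamma^{\Sigma_0}=\langle\Sigma\rangle$. Since $p\mid N$, we have $r_N(m,\psi)=A_N(\eta)+\Op(p^n)$. So Lemma~\ref{fourier} applies to $A_N$ on each disc. It then applies to $B_N(\eta')=N^{-m}(r_N(m,\psi)-A_N(\eta))$. Thus $A_N=\sum_\Sigma c_\xi\eta(\xi)$ and $B_N=\sum_\Sigma c'_\xi\eta(\xi)$, with coefficients in $\Q_p$. Let $\nu$ be the number of characters of level $n$. If the $\xi$ which occur are distinct modulo $p^n$, orthogonality gives
\begin{equation}\label{isolate}
s_\xi(m)=\nu\bigl(c_\xi\,\xi^m+c'_\xi\,(N/\xi)^m\bigr)\qquad(m\geq1).
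\end{equation}
The left side is an algebraic integer, so $c_\xi$ and $c'_\xi$ are algebraic.
\end{pf}

\begin{lemma}\label{thin} We have $E_N=0$. If some $\M(\eta)$ is nonempty, then for large $n$ we have $\#\cS(m,\psi)\geq m$ whenever $\chi^m\psi$ is odd.
\end{lemma}

\begin{pf} We first show that $U_p$ is not algebraic over $\cG$ on any cuspidal component of $\C$. Such a component would have finite degree over $\W$, so it would be ordinary by (F). Its weight $2$ members $f$ of large conductor would have $a_p(f)$ of bounded degree over $\Q(\mu_{p^\infty})$. The conjugates of $f$ over $\Q(\mu_{p^\infty},\psi,a_p(f))$ are ordinary, hence bounded in number. By (Hi) the family would have complex multiplication. But $p$ would then split in a quadratic field unramified outside $p$, which is impossible.

Fix a disc. Let $\Pi\in\Ro[X]$ be the product, over the sheets with $\alpha\leq\alpha_*$, of the characteristic polynomials of $U_p$ at $\eta'$ and of $U_p^{-1}$ at $\eta'^{-1}$. No root of $\Pi$ is algebraic over $\cG$. So {\it a sequence in $\cG$ satisfying the linear recurrence defined by $\Pi$ is zero}, because its minimal polynomial divides $\Pi$ and has coefficients in the fraction field of $\cG$.

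The right side of \eqref{error} is a combination of terms $a_N(f)$, for eigenforms $f\in S^\dagger_\eta$. By (C) and (AL), each $a_p(f)/p^m$ is a root of $\Pi$ at $\eta'$, unless $f$ comes from the line $M^\dagger_{\eta'}/S^\dagger_{\eta'}$. In that case $f\in\M(\eta)$, so $a_p(f)$ is a multiple eigenvalue and the same conclusion holds. Hence $j\mapsto E_{N'p^j}$ satisfies the recurrence at infinitely many weights, so identically, and $E_N=0$.

If the number in Lemma~\ref{disc}(i) is zero for every tower, then $j\mapsto A_{p^j}$ satisfies the recurrence too. It is then zero, and all the $\M(\eta)$ are empty. Otherwise some tower contributes to $\cS(m,\psi)$ for every $i$ with $\alpha_*<\alpha+iL<\Lambda-\alpha_*$ in a suitable class modulo $(p-1)/2$. For large $n$ there are at least $m$ such $i$.
\end{pf}

For an integer $t$ prime to $p$, let $\xi\in\Z_p^*$ and $\xi'=N/\xi$ be the roots of $X^2-tX+N$. Put $P_m(t,N)=(\xi^m-\xi'^m)/(\xi-\xi')$. This is a polynomial with integer coefficients, monic of degree $m-1$ in $t$.

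\begin{prop}\label{formula} There are rational numbers $c(t,N)=O(N^2)$, zero unless $t\in\Z$, $p\nmid t$ and $t^2\leq4N$, such that
$$A_N(\eta)=\sum_tc(t,N)\frac{\eta(\xi)}{\xi-\xi'},\qquad r_N(m,\psi)=\sum_tc(t,N)\psi(\xi)P_m(t,N).$$
The first formula holds for all $\eta$. The second holds for all $m\geq1$ and all $\psi$ of level $n\geq n_1$, where $n_1$ is independent of $N$.
\end{prop}

\begin{pf} By Lemma~\ref{thin}, $c'_\xi=-c_\xi$ in \eqref{isolate}. Assume $c_\xi\neq0$, and put $t=\xi+\xi'$ and $c(t,N)=c_\xi(\xi-\xi')$. Then $s_\xi(m)=\nu c(t,N)P_m(t,N)\neq0$, and $ts_\xi(m)=s_\xi(m+1)+Ns_\xi(m-1)$. Three consecutive good values of $m$ show that $t$ and $c(t,N)$ are rational. For fixed $n$ and all $m\geq1$, $s_\xi(m)$ is then a rational integer of size $O(mN^{m/2})$. This forces $t\in\Z$ and $t^2\leq4N$.

The first formula extends from the annuli to the discs by analyticity, and the second follows from \eqref{main}. Finally take $m=1$ in \eqref{isolate}, with $n\geq n_1$ minimal such that $p^n>4\sqrt N$. Deligne's bound gives $c(t,N)=O(p^nd(N)\sqrt N)=O(N^2)$.
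\end{pf}

\section{A modular form of weight $2$}\label{jacobi}

Fix a large $n$, and let $M=p^{n+n_0+1}$ be the conductor of the characters of level $n$. In this section $i=\sqrt{-1}$, ${\bf e}(z)=e^{2\pi iz}$ and $q={\bf e}(\tau)$. We study
$$\phi(\tau)=\sum_{k\geq1}\sum_tc(t,kM)\,q^k.$$

\begin{lemma}\label{noncusp} We have $\phi\in M_2(\Gamma_1(M^2))$. If some $\M(\eta)$ is nonempty, $\phi$ is not a cusp form.
\end{lemma}

\begin{pf} For $\psi$ of level $n$, put
$$\phi_\psi(\tau,z)=\sum_{k,t}c(t,kM)\psi(t)\,q^k{\bf e}(tz),\qquad F_{m,\psi}=\sum_{f\in\cS(m,\psi)}a_M(f)f.$$
When $M\mid N$ we have $\xi\equiv t\bmod M$. So Proposition~\ref{formula} gives $F_{m,\psi}=\sum_{k,t}c(t,kM)\psi(t)P_m(t,kM)q^k$. Expanding $(\xi-\xi')e^{X(\xi+\xi')}$ yields the identity
$$e^{tX}=\sum_{m\geq1}mP_m(t,N)\sum_{l\geq0}\frac{N^lX^{m-1+2l}}{l!\,(l+m)!}.$$
Hence $\phi_\psi=\sum_mJ_m(F_{m,\psi})$, where
$$J_m(F)(\tau,z)=m(2\pi iz)^{m-1}\sum_{l\geq0}\frac{(2\pi iMz^2)^lF^{(l)}(\tau)}{l!\,(l+m)!}.$$
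This is the Cohen--Kuznetsov series \cite[\S3]{ez}. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in{\rm SL}_2(\mathbb R)$ it satisfies
\begin{equation}\label{ck}
J_m(F)\Bigl(g\tau,\frac z{c\tau+d}\Bigr)=(c\tau+d)^2\,{\bf e}\Bigl(\frac{Mcz^2}{c\tau+d}\Bigr)J_m(F|_{m+1}g)(\tau,z).
\end{equation}
So $\phi_\psi$ transforms under $\Gamma_1(M)$ like a Jacobi form of weight $2$ and index $M$. It has period $1$ in $z$. Combining this period with $g=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$ gives
$$\phi_\psi(\tau,z+\lambda\tau)={\bf e}(-M\lambda^2\tau-2M\lambda z)\,\phi_\psi(\tau,z)\qquad(\lambda\in M\Z).$$
These laws show that $\phi_\psi(\tau,-1/M)$ has weight $2$ for $\Gamma_1(M^2)$. Its coefficients grow polynomially, so it is a modular form.

Gauss sums of imprimitive characters modulo $M$ vanish. Hence $\sum_\psi\overline{g(\psi)}\psi(t)=\varphi(M){\bf e}(t/M)$ for $p\nmid t$, where $\varphi$ is Euler's function, and
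\begin{equation}\label{avg}
\varphi(M)\,\phi(\tau)=\sum_\psi\overline{g(\psi)}\,\phi_\psi(\tau,-1/M).
\end{equation}
This proves the first assertion.

Now apply \eqref{ck} with $g=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\tau=iY$ and $z=-iY/M$, and compute $F_{m,\psi}|g$ by (AL). Put $R=2\pi Y/M$, and let $I_m$ be the modified Bessel function. As $|g(\psi)|^2=M$, \eqref{avg} becomes
$$-\frac{\varphi(M)\,\phi(i/Y)}{Y^2}=\sum_{k,m\geq1}\frac{m\,I_m(2R\sqrt k)}{R\,e^{(k+1)R}}\sum_\psi\sum_{f\in\cS(m,\psi)}\frac{\overline{a_k(f)}}{k^{m/2}}.$$
For $X>0$ we have $I_m(X)>0$ and $\sum_{m\geq1}m^2I_m(X)=Xe^X/2$. By Deligne's bound the series converges absolutely, and the terms with $k\geq2$ contribute $O\bigl(\sum_{k\geq2}d(k)\sqrt k\,e^{-(\sqrt k-1)^2R}\bigr)$. This tends to $0$ as $Y\to\infty$. If some $\M(\eta)$ is nonempty, the terms with $k=1$ contribute at least $1$, by Lemma~\ref{thin}. Then $\phi$ does not vanish at the cusp $0$.
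\end{pf}

\begin{lemma}\label{cusp} The form $\phi$ is a cusp form.
\end{lemma}

\begin{pf} By Proposition~\ref{formula}, $\sum_tc(t,N)=A_N(\chi)-NA_N(\chi^{-1})$. The operator $\theta$ sends overconvergent forms of weight $0$ to overconvergent forms of weight $2$. Hence $\phi=\sum_fn_fa_M(f)f$, where $n_f\in\Z$ and $f$ runs through the normalised eigenforms of $S^\dagger_\chi$.

Being classical, $\phi$ is killed by $Q(U_p)$ for some nonzero $Q\in\Q[X]$. So for every $N'$, the $p$-adic meromorphic function
$$\sum_f\frac{n_f\,Q(a_p(f))\,a_M(f)\,a_{N'}(f)}{1-a_p(f)X}$$
is zero. Taking residues and using the linear independence of eigensystems, we get $n_fQ(a_p(f))=0$. So only finitely many $n_f$ are nonzero.

In particular $\phi$ is a $p$-adic modular form of weight $\chi^2$, so its nebentypus is trivial. Each $f$ with $n_f\neq0$ is obtained from $\phi$ by Hecke operators. It is thus a classical eigenform in $M_2(\Gamma_0(M^2))$, with $a_p\neq0$ and $a_0=0$. Up to scalars, the only Eisenstein eigenform in this space with $a_p\neq0$ is $E_2(\tau)-pE_2(p\tau)$, and it has $a_0\neq0$. So all these $f$ are cusp forms.
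\end{pf}

\section{Proof of the theorem}\label{proofs}

Let $p\geq11$. By Lemmas~\ref{noncusp} and~\ref{cusp}, all the $\M(\eta)$ are empty. So the Fredholm series $P/(1-T)$ of $U_p$ on $S^\dagger$ has no repeated factor. It is prime to $1-T$ on every disc, since the ordinary newforms in (AL) have $|a_p|=p^{m/2}\neq1$. Thus $P$ has no repeated factor.

For $p\leq7$ this follows from the corollary in \cite{ch}, by which the eigenspaces of $U_p$ at non-special points are lines. Indeed $U_p$ is semisimple on classical forms with primitive nontrivial nebentypus, and the points of small slope in these weights are Zariski dense.

The locus $\partial P/\partial T=0$ is therefore discrete in $\ZZ$. Outside it, the sheaf of overconvergent forms on $\ZZ$ is invertible, so $\C\to\ZZ$ is an isomorphism there. Hence $\pi$ is a finite birational morphism of reduced curves. Such a morphism is an isomorphism above the smooth locus of its target.

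Assume now that $p\equiv3\bmod4$ and $h>1$. For each even $m\geq2$, the field $\Q(\sqrt{-p})$ has $h$ unramified Hecke characters sending every principal ideal $(\beta)$ to $\beta^m$. Their theta series are $h$ distinct newforms of weight $m+1$, level $p$ and nebentypus $\left(\frac\cdot p\right)$. The prime above $p$ is $(\sqrt{-p})$, so all of them have $a_p=(-p)^{m/2}$. They lie above a single point of $\ZZ$, which is not special because the nebentypus is nontrivial. $\Box$\medskip

We now prove the corollary.

\begin{pf} Assertions (i) and (ii) follow from the fact that $\C\to\ZZ$ is an isomorphism outside the discrete locus $\partial P/\partial T=0$. For (iii) and $p\geq11$, the sets $\cS(m,\psi)$ are now empty, and we conclude by their description for good $m$ in \S\ref{classical}. For $p\leq7$, (iii) holds in all weights by \cite{ch}.
\end{pf}

\begin{remark}\begin{itemize}
\item[(i)] The full spectrum escapes the contradiction of \S\ref{jacobi} because it contains the Eisenstein family. Its trace formula has hyperbolic terms, and the constant function in weight $0$ contributes to the analogue of $\phi$.
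\item[(ii)] We have not determined the exact set of primes for which $\pi$ is an isomorphism everywhere. By the theorem and the solution of the class number one problem, the only possible ones congruent to $3$ modulo $4$ are $3,7,11,19,43,67$ and $163$.
\end{itemize}
\end{remark}

\begin{thebibliography}{LWX}
\bibitem[AL]{al} A. O. L. Atkin and W. Li, {\it Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[BC1]{bc1} J. Bella\"iche and G. Chenevier, {\it Lissit\'e de la courbe de Hecke de ${\rm GL}_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu 5 (2006).
\bibitem[BC2]{bc2} J. Bella\"iche and G. Chenevier, {\it Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[BP]{bp} J. Bergdall and R. Pollack, {\it Arithmetic properties of Fredholm series for $p$-adic modular forms}, Proc. London Math. Soc. 113 (2016).
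\bibitem[BK]{bk} K. Buzzard and L. Kilford, {\it The $2$-adic eigencurve at the boundary of weight space}, Compositio Math. 141 (2005).
\bibitem[Ch]{ch} G. Chenevier, {\it Quelques courbes de Hecke se plongent dans l'espace de Colmez}, arXiv:0708.2046.
\bibitem[Col]{co} R. Coleman, {\it Classical and overconvergent modular forms of higher level}, J. Th\'eor. Nombres Bordeaux 9 (1997).
\bibitem[CM]{cm} R. Coleman and B. Mazur, {\it The eigencurve}, London Math. Soc. Lecture Note Ser. 254 (1998).
\bibitem[Con]{con} B. Conrad, {\it Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999).
\bibitem[DY]{dy} H. Diao and Z. Yao, {\it The halo conjecture for ${\rm GL}_2$}, arXiv:2302.07987.
\bibitem[Dw]{dw} B. Dwork, {\it On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).
\bibitem[EZ]{ez} M. Eichler and D. Zagier, {\it The theory of Jacobi forms}, Progress in Math. 55 (1985).
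\bibitem[HN]{hn} S. Hattori and J. Newton, {\it Irreducible components of the eigencurve of finite degree are finite over the weight space}, arXiv:1701.05721.
\bibitem[Hi1]{hi} H. Hida, {\it Hecke fields of analytic families of modular forms}, J. Amer. Math. Soc. 24 (2011).
\bibitem[Hi2]{hi2} H. Hida, {\it Hecke fields of Hilbert modular analytic families}, Contemp. Math. 614 (2014).
\bibitem[LWX]{lwx} R. Liu, D. Wan and L. Xiao, {\it The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017).
\bibitem[Ri]{ri} K. Ribet, {\it A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).
\end{thebibliography}

\end{document}
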